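\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\pa}{\partial}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}
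\newcommand{\gl}{\mathfrak{gl}_\infty}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\title[Completeness of additional and ghost symmetries]
{Completeness of the additional and ghost symmetries of the discrete KP hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper the symmetries of the discrete KP hierarchy are classified. A symmetry may
depend in an arbitrary smooth way on the times, the dressing coefficients, the tau
function, finitely many eigenfunctions and adjoint eigenfunctions, and their $S$ functions.
If it commutes with the first three flows, it is shown to be the sum of an additional
symmetry, a constant linear combination of ghost flows, and a first negative flow of the
two-dimensional Toda lattice. The same proof classifies the symmetries of the KP
hierarchy, where the Toda term is absent. A converse of the ASvM formula follows: every
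symmetry built from the times and the dressing coefficients acts linearly on the tau
function.
\end{abstract}

\maketitle

\section{Introduction}

The discrete KP hierarchy \cite{Kup,HI,AvM} consists of the Lax equations
$\pa L/\pa t_k=[(L^k)_+,L]$ for an operator $L=\De+\sum_{j\ge0}u_j(n)\De^{-j}$, where
\[
\De=\La-1,\qquad \La f(n)=f(n+1).
\]
Like the KP hierarchy, it has a dressing operator, a tau function and two large families
of symmetries.

The first family is that of the additional symmetries of Orlov and Schulman \cite{OS}.
Their action on the tau function is given by the Adler--Shiota--van Moerbeke (ASvM)
formula \cite{ASvM,Dickey}, whose discrete version is in \cite{LC}. Orlov and Winternitz
\cite{OW} enlarged this family for the KP hierarchy with finitely many times, and extracted
from it the point symmetries, which contain arbitrary functions of the last time.
Time-dependent symmetries of the differential-difference KP equation were generated from a
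master symmetry in \cite{Khan}.

The second family is that of the ghost, or squared eigenfunction, symmetries
\cite{Oevel,ANP}. Li, Cheng, Tian, Li and He \cite{LCTLH} introduced the $S$ function of the
discrete KP hierarchy and showed that $[\phi\De^{-1}\psi,L]$ is a symmetry for every
eigenfunction $\phi$ and adjoint eigenfunction $\psi$. They computed its action on the tau
function and obtained the ASvM formula in this way. Results of the same kind have since
been proved for the discrete modified KP, the KP-mKP and the modified Toda hierarchies
\cite{dmKP,FGW,GWZC}.

All these papers construct symmetries. It is natural to ask whether there are others, for
example symmetries that are nonlinear in $\phi$, or contain $S$, or act nonlinearly on
$\tau$. The point symmetries of the KP equation are completely known \cite{DKLW,CK}. The
global automorphisms of the Sato Grassmannian and of ind-varieties of flags are also known
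\cite{IP}, but a symmetry is defined only locally on one chart and may involve nonlocal
variables. To the best of our knowledge, neither family has been proved complete, for the
discrete KP hierarchy or for the KP hierarchy.

Here we answer the question for both hierarchies. Let $M$ be the Orlov--Schulman operator
and let $N\ge3$. We show that every symmetry of the first $N$ discrete KP flows, in the
sense of Definition \ref{def}, is $[X,L]$ with
\begin{equation}\label{main}
\begin{split}
X={}&-\Big(\sum_{j\le m}f_j\big(\tfrac1N L^{1-N}M\big)L^j\Big)_-
+\sum_{a,b}c_{ab}\,\phi_a\De^{-1}\psi_b\\
&+\ep(n)\frac{\tau(n+1)\tau(n-1)}{\tau(n)^2}\La^{-1}.
\end{split}
\end{equation}
The $f_j$ are functions of one variable, and $c_{ab}$, $\ep(n)$ are constants. The last
term is the first negative flow of the Toda lattice hierarchy \cite{UT}. No polynomiality,
homogeneity or translation invariance is assumed. The three kinds of terms in \eqref{main}
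are known; the new assertion is that nothing else occurs.

The proof uses the ghost flow of the Baker--Akhiezer functions as a probe. Its commutator
with an unknown symmetry is an oscillating solution of the linearized hierarchy, and such
solutions can be found by the transport equations of geometric optics. Testing an
integrable system against its dispersion law is an idea of Zakharov and Schulman
\cite{ZS}. We also use Sato's affine coordinates and the action of $\gl$ on them
\cite{Sato,Tak}.

Section 2 fixes the variables and the notion of symmetry. Section 3 describes the three
known families. In Section 4 we prove a spectral representation for oscillating
symmetries, and in Section 5 we derive the classification from it. The action on the tau
function is found in Section 6, and Section 7 contains concluding remarks.

\section{The discrete KP hierarchy, $S$ function and tau function}

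We identify $a(n)\La^j$ with the $\Z\times\Z$ matrix having $a(n)$ in position $(n,n+j)$,
and we expand $\De^{-1}=\La^{-1}+\La^{-2}+\cdots$. A pseudo-difference operator of order at
most $m$ is then a matrix $A$ with $A_{ij}=0$ for $j-i>m$. Its part $A_-$ is the strictly
lower triangular part, and $A_+=A-A_-$. The matrix units are $E_{\al\be}$, and $\gl$ is
their linear span over $\C$.

The dressing operator $W=1+\sum_{j\ge1}w_j(n)\De^{-j}$ is an arbitrary lower triangular
matrix $(w_{ij})$ with $w_{ii}=1$. With $L=W\De W^{-1}$ and $B_k=(L^k)_+$, the hierarchy is
\begin{equation}\label{sato}
\pa_kW=-(L^k)_-W,\qquad \pa_kL=[B_k,L].
\end{equation}
Let $a$ and $b$ run over finite, possibly empty, sets of positive integers. The
eigenfunctions $\phi_a$ (columns), the adjoint eigenfunctions $\psi_b$ (rows) and their $S$
functions satisfy
\begin{gather}
\pa_k\phi_a=B_k\phi_a,\qquad \pa_k\psi_b=-\psi_bB_k,\label{eig}\\
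\De S_{ab}(n)=\psi_b(n)\phi_a(n),\qquad
\pa_kS_{ab}(n)=\sum_{i<n\le j}\psi_b(i)(B_k)_{ij}\phi_a(j).\label{S}
\end{gather}
The last sum is $\operatorname{res}(\De^{-1}\psi_bB_k\phi_a\De^{-1})$, and these equations
are compatible \cite{LCTLH}.

We recall from \cite{HI,AvM} that there is a tau function with
\begin{equation}\label{tau}
1+\sum_{j\ge1}w_j(n)z^{-j}=\frac{\tau(n;t-[z^{-1}])}{\tau(n;t)},\qquad
[z^{-1}]=\Big(\frac1z,\frac1{2z^2},\dots\Big),
\end{equation}
and that $\tau(n;t)$ is a KP tau function for each $n$. Put $\theta_n=\log\tau(n)$. The
logarithm of \eqref{tau} shows, by induction on $k$, that $\pa_k\theta_n$ is a polynomial in
the $w_{ij}$ without constant term. In particular $\pa_1\theta_n=-w_{n,n-1}$. The function
$g=\pa_1\theta_0$ satisfies the potential KP equation
\begin{equation}\label{KP}
\pa_1^4g+6\pa_1\big((\pa_1g)^2\big)+3\pa_2^2g-4\pa_1\pa_3g=0 .
\end{equation}

Fix $N\ge3$. Initial values for the above system can be prescribed freely, so we regard
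\begin{equation}\label{coord}
t_1,\dots,t_N,\quad w_{ij}\ (i>j),\quad \theta_n,\quad \phi_a(n),\quad \psi_b(n),\quad S_{ab}(0)
\end{equation}
as independent coordinates. Let $\cF$ be the algebra of germs, at an arbitrary fixed point,
of smooth complex-valued functions of finitely many of these coordinates. Holomorphic germs
may be used instead without any change. Thus polynomial and rational functions are
included. Let $\cT\subset\cF$ consist of the functions of the times alone. From now on
$\pa_1,\dots,\pa_N$ are the commuting total derivatives on $\cF$, and $\pa/\pa t_k$ is the
partial derivative. Let $\cA=\C[w_{ij}]$, and let $\cU\subset\cA$ be generated by the
coefficients of $L$.

\begin{definition}\label{def}
Let $\cB\subset\cA$ be a subalgebra stable under the $\pa_k$. A \emph{symmetry on} $\cB$ is
a $\C$-linear derivation $D:\cB\to\cF$ with $\pa_kD=D\pa_k$ for $1\le k\le N$.
\end{definition}

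A symmetry on $\cU$ is a flow of $L$ with $[D,\pa_k]L=0$, which is the property proved for
the ghost flow in \cite{LCTLH}. It is not required to act on $W,\tau,\phi,\psi$ or $S$. In
the language of \cite{KV} it is a shadow of a nonlocal symmetry.

We first show that the system has no first integrals.

\begin{lemma}\label{kernel}
If $F\in\cF$ and $\pa_1F$ depends only on the times and the $\theta_n$, then $F\in\cT$.
\end{lemma}

\begin{proof}
We have $B_1=\La+v$ with $v_n=w_{n,n-1}-w_{n+1,n}-1$. Hence
\begin{equation}\label{first}
\begin{aligned}
\pa_1w_{ij}&=w_{i+1,j}-w_{i,j-1}+(v_i+1)w_{ij},\\
\pa_1\phi_a(n)&=\phi_a(n+1)+v_n\phi_a(n),\\
\pa_1\psi_b(n)&=-\psi_b(n-1)-v_n\psi_b(n),\qquad
\pa_1S_{ab}(0)=\psi_b(-1)\phi_a(0).
\end{aligned}
\end{equation}
Fix $a$ and put
$Q_i=\pa/\pa\phi_a(i)+\mathbf 1_{i<0}\sum_b\psi_b(i)\,\pa/\pa S_{ab}(0)$. Then \eqref{first}
gives $[Q_{i+1},\pa_1]=Q_i+v_{i+1}Q_{i+1}$. All the $Q_i$ kill $\pa_1F$, and $Q_iF=0$ for
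$i\gg0$. By descending induction $Q_iF=0$ for all $i$. Taking $i\ll0$ shows that $F$ does
not depend on the $S_{ab}(0)$. It follows that it does not depend on the $\phi_a(i)$ either.

Suppose that $j$ is the least index with $\pa F/\pa\psi_b(j)\ne0$. Then
$\pa(\pa_1F)/\pa\psi_b(j-1)=-\pa F/\pa\psi_b(j)\neq0$, which is impossible. So $F$ does not
depend on $\psi_b$.

Suppose that $F$ depends on some $w_{ij}$, and let $\ell$ be the largest value of $i-j$ that
occurs. Differentiating $\pa_1F$ with respect to $w_{ij}$, where $i-j=\ell+1$, gives
$\pa F/\pa w_{i-1,j}=\pa F/\pa w_{i,j+1}$. So all derivatives of $F$ along the $\ell$-th
subdiagonal are equal. Almost all of them vanish, hence all do, which is a contradiction.

Finally, $\pa_1F=\pa F/\pa t_1-\sum_nw_{n,n-1}\,\pa F/\pa\theta_n$ forces
$\pa F/\pa\theta_n=0$.
\end{proof}

Next we introduce affine coordinates. Put
\[
\Pi_n=\sum_{i<n}E_{ii},\qquad P_n=W^{-1}\Pi_nW,\qquad \Ga_n=P_n-\Pi_n .
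\]
Split $W$ into the diagonal blocks $W_1$ (indices $<n$) and $W_3$ (indices $\ge n$) and the
block $W_2$ that occupies
\[
J_n=\{(i,j):j<n\le i\}.
\]
Then $\Ga_n$ equals $-W_3^{-1}W_2$ on $J_n$ and vanishes elsewhere. So $\cA$ is freely
generated by these entries of $\Ga_n$ and the variable entries of $W_1$ and $W_3$. Let
$\cA_n$ be the subalgebra generated by the entries of $\Ga_n$. We write
$g_{\mu\nu}=(\Ga_0)_{\mu,-1-\nu}$ for $\mu,\nu\ge0$. Then $g_{0\nu}=-w_{0,-1-\nu}$ and
$g_{00}=g$.

Let $\fg$ be the algebra of matrices of finite order with entries in $\cT$. Elements of
$\cT\cdot1$ are called scalar. For $A\in\fg$ put $C_A=(WAW^{-1})_+$, and define a vector
field $V_A$ by $V_At_k=0$ and
\begin{gather*}
V_AW=C_AW-WA=-(WAW^{-1})_-W,\\
V_A\phi_a=C_A\phi_a,\qquad V_A\psi_b=-\psi_bC_A,\qquad
V_AS_{ab}(n)=\psi_b[\Pi_n,C_A]\phi_a .
\end{gather*}
It acts on functions that do not involve the $\theta_n$. On such functions
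$\pa_k=\pa/\pa t_k+V_{\De^k}$. For $E\in\gl$ we extend $V_E$ to all of $\cF$ by
\[
V_E\theta_n=\tr(P_nE)=\sum_{i<n}(C_E)_{ii}.
\]
We also write $\delta_kA=\pa A/\pa t_k-[\De^k,A]$.

\begin{lemma}\label{comm}
Let $A,A'\in\fg$.
\begin{enumerate}
\item $V_A\Ga_n=(1-P_n)AP_n$. In particular $\cA_n$ is stable under the $\pa_k$ and under
$V_E$ for $E\in\gl$.
\item If $\delta_1A=0$, then $\pa_1\tr(\Ga_0A)=V_Ag-A_{0,-1}$.
\item $\pa_k\theta_n=\tr(\Ga_n\De^k)$.
\item On functions that do not involve the $\theta_n$,
\begin{equation}\label{bracket}
[V_A,V_{A'}]=V_{[A',A]},\qquad [\pa_k,V_A]=V_{\delta_kA}.
\end{equation}
For $A,A'\in\gl$ these identities hold on all of $\cF$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For strictly lower triangular $X$ we have $[\Pi_n,X]=-(1-\Pi_n)X\Pi_n$. Apply this to
$V_AP_n=W^{-1}[\Pi_n,X]W$ with $X=-(WAW^{-1})_-$. In components we obtain
\begin{align}
V_{\La^k}g_{\mu\nu}&=g_{\mu+k,\nu}-g_{\mu,\nu+k}-\sum_{i+j=k-1}g_{\mu i}g_{j\nu}
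\qquad(k\ge1),\label{ricc}\\
V_Ag&=A_{0,-1}+\sum_\mu A_{0\mu}g_{\mu0}-\sum_\nu g_{0\nu}A_{-1-\nu,-1}
-\sum_{\mu,\nu}g_{0\nu}A_{-1-\nu,\mu}g_{\mu0}.\label{Vg}
\end{align}

(2) The sum $\tr(\Ga_0A)=\sum g_{\mu\nu}A_{-1-\nu,\mu}$ is finite. Its $\pa_1$-derivative is
\[
\sum(g_{\mu+1,\nu}-g_{\mu,\nu+1}-g_{\mu0}g_{0\nu})A_{-1-\nu,\mu}
+\sum g_{\mu\nu}(A_{-\nu,\mu}-A_{-1-\nu,\mu-1}).
\]
The linear terms telescope, and what remains is \eqref{Vg} without its first term.

(3) It suffices to take $n=0$. By (2), $\pa_1$ kills $\pa_k\theta_0-\tr(\Ga_0\De^k)$. This
is a polynomial in the $w_{ij}$ without constant term, so it vanishes by Lemma \ref{kernel}.

(4) Write $C=C_A$, $C'=C_{A'}$. From $V_A(WA'W^{-1})=-[(WAW^{-1})_-,WA'W^{-1}]$ one gets the
zero curvature identity
\[
\Omega:=V_AC'-V_{A'}C-[C,C']=C_{[A',A]}.
\]
The commutator $[V_A,V_{A'}]$ sends $W$, $\phi_a$, $\psi_b$, $S_{ab}(n)$ to
$\Omega W-W[A',A]$, $\Omega\phi_a$, $-\psi_b\Omega$, $\psi_b[\Pi_n,\Omega]\phi_a$
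respectively. This proves the first identity, and the second follows from it.

It remains to evaluate $[V_A,V_E]$ and $[\pa_k,V_E]$ on $\theta_n$ for $A,E\in\gl$. Put
$A=\De^k$ in the second case. By (1) and (3), the result in both cases is
\[
\tr\big((1-P_n)AP_nE\big)-\tr\big((1-P_n)EP_nA\big)=\tr\big(P_n[E,A]\big),
\]
as required. The trace is cyclic here because $E$ is a finite matrix.
\end{proof}

The KP hierarchy is contained in this setting. Put $x=t_1$, $\pa=\pa_1$ and
\[
\cW=1+\sum_{j\ge1}w_j(0)\pa^{-j},\qquad \cL=\cW\pa\cW^{-1}.
\]
These are the dressing and Lax operators of $\tau(0;t)$. By \eqref{ricc} with $k=1$, the
algebra $\cA_0$ is freely generated by the $\pa^iw_j(0)$. Let $\cU_0\subset\cA_0$ be
generated by the coefficients of $\cL$ and their $x$-derivatives.

By \eqref{first}, the $x$-derivatives of $\phi_a(0)$ and $\psi_b(-1)$ can replace the
coordinates $\phi_a(i)$, $i\ge0$, and $\psi_b(j)$, $j<0$. In these terms \eqref{eig} becomes
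the KP linear problem for $\phi_a(0)$ and its adjoint for $\psi_b(-1)$, because the
Baker--Akhiezer functions satisfy both. The corresponding squared eigenfunction potential
is $S_{ab}(0)$. We denote by $\cF_0\subset\cF$ the algebra of functions of the KP variables
\[
t_k,\quad \pa^iw_j(0),\quad\theta_0,\quad\pa^i\phi_a(0),\quad\pa^i\psi_b(-1),\quad S_{ab}(0).
\]

\section{Additional, ghost and Toda symmetries}

In this section we describe the known symmetries in the form needed later. Every
derivation $\cA\to\cF$ is given by $D_XW=XW$ for a unique strictly lower triangular matrix
$X$ over $\cF$. As in Lemma \ref{comm}(1),
\[
D_X\Ga_n=-W^{-1}(1-\Pi_n)X\Pi_nW .
\]
So the derivations $\cA_n\to\cF$ correspond bijectively to the arrays
$(X_{ij})_{(i,j)\in J_n}$. Since $D_XC_A=[X,C_A]_+$, evaluation on $W$ gives
\begin{equation}\label{lin}
[V_E,D_X]=D_{V_EX-[C_E,X]_-},\qquad [\pa_k,D_X]=D_{\pa_kX-[B_k,X]_-}
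\end{equation}
for $E\in\gl$ and $k\le N$.

Call $A\in\fg$ \emph{admissible} if $\delta_kA=0$ for $1\le k\le N$. Put
\[
M_0=n\La^{-1}+\sum_{k=1}^Nkt_k\De^{k-1},\qquad M=WM_0W^{-1},\qquad
T=\frac1N\De^{1-N}M_0 .
\]
The operator $T-t_N$ has negative order. So for a germ $f$ in one variable we may define
\[
f(T)=\sum_{i\ge0}\frac{f^{(i)}(t_N)}{i!}(T-t_N)^i,\qquad
f\big(\tfrac1NL^{1-N}M\big)=Wf(T)W^{-1}.
\]
This is the discrete form of the construction in \cite{OW}.

\begin{proposition}\label{adm}
The admissible operators are exactly the series $A=\sum_{j\le m}f_j(T)\De^j$, $m\in\Z$. The
$f_j$ are determined by $A$.
\end{proposition}

\begin{proof}
The $\delta_k$ are derivations of $\fg$. They kill $\De$, and they kill $M_0$ because
$[\De,n\La^{-1}]=1$. So $\delta_k(T-t_N)$ is $0$ for $k<N$ and $-1$ for $k=N$. This gives
$\delta_kf(T)=0$.

Conversely, let $A=\sum_{j\le m}a_j(n,t)\La^j$ be admissible, and put
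\begin{equation}\label{dk}
d_k=\sum_{l=1}^k\binom kl\pa_l .
\end{equation}
Then $d_kA=[\La^k,A]$, that is, $d_ka_j(n)=a_{j-k}(n+k)-a_{j-k}(n)$. The case $k=1$ shows by
descending induction that each $a_j$ is a polynomial in $n$. The case $k=N$, $j>m$ shows
that $a_{m-N+1},\dots,a_m$ are periodic in $n$, hence independent of $n$. Therefore
$d_ka_m=0$ for $k<N$, and $a_m=f_m(t_N)$. Subtracting $f_m(T)\De^m$ lowers the order, and we
repeat the argument.
\end{proof}

For $A\in\fg$ and $c_{ab},\ep(n)\in\cT$, let $D(A,c,\ep)$ be the derivation $D_X$ with
\[
X=-(WAW^{-1})_-+\sum_{a,b}c_{ab}\,\phi_a\De^{-1}\psi_b
+\ep(n)e^{\theta_{n+1}+\theta_{n-1}-2\theta_n}\La^{-1}.
\]

\begin{proposition}\label{known}
We have $[\pa_k,D(A,c,\ep)]=D(\delta_kA,\pa_kc,\pa_k\ep)$. In particular \eqref{main} defines
a symmetry on $\cA$.
\end{proposition}

\begin{proof}
The first term is covered by \eqref{bracket}. For the others we use \eqref{lin}. The
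operator $\phi_a\De^{-1}\psi_b$ is the strictly lower triangular part of the matrix
$R=(\phi_a(i)\psi_b(j))$. Since $\pa_kR=[B_k,R]$, we get $\pa_kR_-=[B_k,R_-]_-$.

If $X=y(n)\La^{-1}$, then $[B_k,X]_-=\big((B_k)_{nn}-(B_k)_{n-1,n-1}\big)y(n)\La^{-1}$. For
$y(n)=e^{\theta_{n+1}+\theta_{n-1}-2\theta_n}$ this equals $\pa_kX$, because Lemma
\ref{comm}(3) gives $\pa_k(\theta_{n+1}-\theta_n)=(B_k)_{nn}-(-1)^k$.
\end{proof}

The next lemma shows that the parameters are essentially unique.

\begin{lemma}\label{indep}
Let $A\in\fg$ and $c_{ab}\in\cT$. Suppose that
$(WAW^{-1})_{ij}=\sum c_{ab}\phi_a(i)\psi_b(j)$ for all $i\gg0$ and $j\ll0$. Then all
$c_{ab}$ vanish and $A$ is scalar.
\end{lemma}

\begin{proof}
The left side does not involve $\phi$ or $\psi$, so $c_{ab}=0$. Write $W=1+w$. The part of
$WAW^{-1}$ that is quadratic in $w$ is $Aw^2-wAw$. Given $k,l$, take $i\gg k,l$ and
$j\ll k,l$. The coefficient of $w_{ik}w_{lj}$ in the entry $(i,j)$ is
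$\delta_{kl}A_{ii}-A_{kl}$, and it must vanish.
\end{proof}

\section{Spectral representation of oscillating symmetries}

In this section we determine the oscillating solutions of the linearized hierarchy. Only
the first three flows are used for this. We work with the derivations $d_1,d_2,d_3$ of
\eqref{dk}. They act on $\cA$ as $V_{\La},V_{\La^2},V_{\La^3}$. Since
$3d_2^2-4d_1d_3=3\pa_2^2-4\pa_1\pa_3$, equation \eqref{KP} also holds with $d_k$ in place of
$\pa_k$.

Let $\cR=\cF((q/p))((p^{-1}))$. Its elements are series in the monomials $p^\al q^\be$ in
which the degree $\al+\be$ is bounded above, and $\be$ is bounded below in each degree. The
homogeneous elements $p$, $q$ and $p-q$ are invertible. Derivations of $\cF$ act on $\cR$
coefficientwise, and we put
\[
\nabla_k=d_k+p^k-q^k .
\]
These operators commute, and $\nabla_1$ has the inverse
$\sum_{i\ge0}(-1)^i(p-q)^{-i-1}\pa_1^i$. A derivation $Y:\cA_0\to\cR$ is called an
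\emph{oscillating symmetry} if
\[
\nabla_kY=Yd_k,\qquad k=1,2,3 .
\]

The basic example is
\[
G=\sum_{\al,\be\in\Z}p^\al q^{-\be}\,V_{E_{\al\be}} .
\]
Put $\Phi_i=\sum_{\al\le i}w_{i\al}p^\al$ and
$\Psi_j=\sum_{\be\ge j}q^{-\be}(W^{-1})_{\be j}$. Up to normalization, these are the
Baker--Akhiezer function and its adjoint without their exponential factors. We have
$GW=-\Phi\De^{-1}\Psi W$, so $-G$ is their ghost flow. On the other coordinates,
\begin{gather*}
G\phi_a(i)=\Phi_i\sum_{j\ge i}\Psi_j\phi_a(j),\qquad
G\psi_b(j)=-\Psi_j\sum_{i\le j}\psi_b(i)\Phi_i,\\
GS_{ab}(0)=\sum_{i<0\le j}\psi_b(i)\Phi_i\Psi_j\phi_a(j),\qquad
G\theta_n=\sum_{i<n}\Phi_i\Psi_i .
\end{gather*}
All these series lie in $\cR$, so $G$ is a derivation $\cF\to\cR$. Lemma \ref{comm}(4) gives
$[d_k,V_E]=V_{[E,\La^k]}$ on $\cF$, and therefore
\begin{equation}\label{G}
\nabla_kG=Gd_k\quad\text{on }\cF .
\end{equation}
Consequently, if $D$ is a symmetry on $\cA_0$, then $GD-DG$ is an oscillating symmetry.

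\begin{lemma}\label{transport}
Let $Y$ be an oscillating symmetry with $\deg Yg\le m$. Then $\pa_1$ kills the component of
degree $m$ of $Yg$. This remains true if $\cF$ is replaced by any commutative $\cF$-algebra
to which the $d_k$ extend as commuting derivations.
\end{lemma}

\begin{proof}
Put $\sigma=Yg$ and $H=\nabla_1^4+3\nabla_2^2-4\nabla_1\nabla_3$. Applying $Y$ to \eqref{KP}
gives
\[
H\sigma+12\,\nabla_1\big((\pa_1g)\nabla_1\sigma\big)=0 .
\]
We have $(p-q)^4+3(p^2-q^2)^2-4(p-q)(p^3-q^3)=0$ and $4(p-q)^3-4(p^3-q^3)=-12pq(p-q)$. Hence
\begin{equation}\label{H}
H=-12pq(p-q)\,\pa_1+H',
\end{equation}
where $H'$ raises the degree by at most $2$. The claim is the component of degree $m+3$ of
the equation for $\sigma$.
\end{proof}

Let $\cR_t\subset\cR$ consist of the series with coefficients in $\cT$. We say that a matrix
$Z$ over $\cR_t$ has \emph{weight at most} $m$ if $\deg Z_{ij}\le m+i-j$ for all $i,j$. The
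coefficient of $p^\al q^{-\be}$ in $Z$ is then an element of $\fg$ of order at most
$m+\be-\al$. We define $V_Z$ coefficientwise. By Lemma \ref{comm}(1), $V_Zg_{\mu\nu}$
involves only the $Z_{ij}$ with $i\le\mu$ and $j\ge-1-\nu$. Finitely many of them contribute
to each degree, so $V_Z$ maps $\cA_0$ to $\cR$.

\begin{lemma}\label{exist}
Let $\zeta_m\in\cR$ be homogeneous of degree $m$ with $\pa_1\zeta_m=0$. Then there is a
matrix $Z$ over $\cR_t$ of weight at most $m-1$ such that $V_Z$ is an oscillating symmetry
and $\deg(V_Zg-\zeta_m)<m$.
\end{lemma}

\begin{proof}
By Lemma \ref{kernel}, $\zeta_m\in\cR_t$. By \eqref{H}, successive integrations in $t_1$
give a series $\zeta=\zeta_m+\zeta_{m-1}+\cdots\in\cR_t$ with $H\zeta=0$. Consider the
commuting operators
\[
\hat p=\tfrac12(\nabla_1^{-1}\nabla_2+\nabla_1),\qquad
\hat q=\tfrac12(\nabla_1^{-1}\nabla_2-\nabla_1)
\]
on $\cR_t$. The differences $\hat p-p$ and $\hat q-q$ do not raise the degree, so $\hat p$
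and $\hat q$ are invertible. Moreover
\[
\hat p-\hat q=\nabla_1,\qquad \hat p^2-\hat q^2=\nabla_2,\qquad
\hat p^3-\hat q^3=\nabla_3+\tfrac14\nabla_1^{-1}H .
\]
The matrix $Z_{ij}=\hat p^{\,i}\hat q^{\,-j-1}\zeta$ has weight at most $m-1$, and for
$k=1,2,3$ it satisfies
\[
\nabla_kZ_{ij}=Z_{i+k,j}-Z_{i,j-k}=[\La^k,Z]_{ij}.
\]
By \eqref{bracket}, $\nabla_kV_Z-V_Zd_k=V_{\nabla_kZ-[\La^k,Z]}=0$. By \eqref{Vg}, $V_Zg$
equals $Z_{0,-1}=\zeta$ up to terms of degree less than $m$.
\end{proof}

We can now show that every oscillating symmetry is a superposition of the coefficients of
$G$, with a density that depends on the times only.

\begin{proposition}\label{spectral}
Every oscillating symmetry $Y$ equals $V_Z$ for a matrix $Z$ over $\cR_t$ of finite weight.
\end{proposition}

\begin{proof}
By Lemmas \ref{transport} and \ref{exist}, we can lower the degree of $Yg$ repeatedly by
subtracting oscillating symmetries $V_{Z'}$. The weights of the matrices $Z'$ tend to
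$-\infty$, so their sum $Z$ converges entrywise. Replacing $Y$ by $Y-V_Z$, we may assume
$Yg=0$, and we must show that $Y=0$.

The kernel of $Y$ is a subalgebra stable under $d_1$ and $d_2$. Since $\nabla_1$ is
invertible, it contains $F$ whenever it contains $d_1F$. Put
$h_{\mu\nu}=g_{\mu+1,\nu}-g_{\mu,\nu+1}$. By \eqref{ricc},
\begin{align*}
h_{\mu\nu}&=d_1g_{\mu\nu}+g_{\mu0}g_{0\nu},\\
d_1(g_{\mu+1,\nu}+g_{\mu,\nu+1})&=d_2g_{\mu\nu}+g_{\mu0}h_{0\nu}-h_{\mu0}g_{0\nu}.
\end{align*}
Suppose that the kernel contains all $g_{\mu\nu}$ with $\mu+\nu\le\ell$. These identities
show that it contains $g_{\mu+1,\nu}\pm g_{\mu,\nu+1}$ for the same $\mu,\nu$. By induction
on $\ell$ it is all of $\cA_0$.
\end{proof}

The same two lemmas allow us to pass from the Lax operator to the dressing operator.

\begin{proposition}\label{lift}
Every symmetry on $\cU$ extends to a symmetry on $\cA$, and every symmetry on $\cU_0$
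extends to a symmetry on $\cA_0$. Two extensions differ by $V_A$, where $A$ is a power series
in $\La^{-1}$ with coefficients in $\C$.
\end{proposition}

\begin{proof}
Let $(\cB,\cC)$ be $(\cA,\cU)$ or $(\cA_0,\cU_0)$. For $j\ge1$, the entry $L_{n,n+1-j}$
equals $w_{n,n-j}-w_{n+1,n+1-j}$ plus a polynomial in the $w_{kl}$ with $k-l<j$. The
coefficient of $\pa^{-j}$ in $\cL$ equals $-\pa w_j(0)$ plus a differential polynomial in
the $w_i(0)$ with $i<j$. So in both cases $\cB$ is a polynomial ring over $\cC$ in the
variables $w_{0,-j}$, $j\ge1$.

The derivation $U_j=V_{\La^{-j}}$ satisfies $U_jW=-W\La^{-j}$ and
$U_j\cW=-\cW(1+\pa)^{-j}$. It commutes with the $\pa_k$ and kills $\cC$. It sends $w_{0,-j}$
to $-1$ and kills $w_{0,-i}$ for $i<j$. Hence every derivation $\cB\to\cF$ that kills $\cC$
is uniquely of the form $\sum_{j\ge1}\eta_jU_j$ with $\eta_j\in\cF$. The sum is finite on
each element of $\cB$. By Lemma \ref{kernel}, it is a symmetry exactly when all $\eta_j$ are
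constants. This proves the last assertion.

Extend the given symmetry to any derivation $D:\cB\to\cF$. Then
\[
[\pa_k,D]=\sum_j\eta_{kj}U_j,\qquad \pa_l\eta_{kj}=\pa_k\eta_{lj},
\]
where the second relation follows from the Jacobi identity. Suppose that $\eta_{kj}=0$ for
all $k$ and all $j<m$. We shall find $\eta\in\cF$ with $\eta_{km}=\pa_k\eta$ for all $k$.
Replacing $D$ by $D-\eta U_m$ then removes the $\eta_{km}$, and doing this for
$m=1,2,\dots$ finishes the proof.

Adjoin to $\cF$ indeterminates $y_j$, $j\ge m$, with $\pa_ky_j=\eta_{kj}$. Then
$D'=D-\sum y_jU_j$ commutes with the $\pa_k$. Extend $G$ by
$Gy_j=\nabla_1^{-1}G\eta_{1j}\in\cR$. Relation \eqref{G} still holds, because
$\nabla_1\nabla_kGy_j=Gd_kd_1y_j=\nabla_1Gd_ky_j$. So $Y=GD'-D'G$ is an oscillating symmetry
over the enlarged algebra. By \eqref{bracket}, $[G,U_j]=(p^{-j}-q^{-j})G$ on $\cA_0$.
Therefore
\[
Yg=\sigma-\sum_{j\ge m}y_j\,(p^{-j}-q^{-j})\,Gg,\qquad \sigma\in\cR .
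\]
By \eqref{Vg}, $Gg$ equals $q$ plus terms of lower degree. So the components of $Yg$ of
degree greater than $1-m$ lie in $\cR$. By Lemmas \ref{transport} and \ref{exist} we can
remove them by subtracting finitely many $V_Z$. Lemma \ref{transport} then gives
\[
\pa_1\big(\sigma'-y_m\,q\,(p^{-m}-q^{-m})\big)=0
\]
for some $\sigma'\in\cR$. The coefficient of $p^{-m}q$ shows that $\eta_{1m}=\pa_1\eta$ for
some $\eta\in\cF$.

Each $\eta_{km}-\pa_k\eta$ is now killed by $\pa_1$, so it lies in $\cT$. These functions are
the components of a closed one-form. By the Poincar\'e lemma, they vanish after we add a
suitable element of $\cT$ to $\eta$.
\end{proof}

\section{Classification of the symmetries}

With this preparation the classification takes two steps. We first subtract a vector field
$V_A$ so that the remainder commutes with $\gl$. Then we compute all such remainders. The
first step adapts the usual argument that a derivation of a matrix algebra is inner.

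\begin{lemma}\label{inner}
Let $D$ be a symmetry on $\cA_0$. Then there is $A\in\fg$ such that $D-V_A$ commutes with
$V_E$ for all $E\in\gl$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{spectral} to $GD-DG$ and take the coefficient of $p^\al q^{-\be}$.
This gives a linear map $K:\gl\to\fg$ with
\[
[D,V_E]=V_{K(E)}\quad\text{on }\cA_0 .
\]
The orders of the matrices $K_\al=K(E_{\al\al})$ are bounded independently of $\al$. Write
$\equiv$ for equality modulo scalars. The Jacobi identity, \eqref{bracket} and Lemma
\ref{indep} give
\begin{equation}\label{cocycle}
K([E,E'])\equiv[E,K(E')]-[E',K(E)] .
\end{equation}
Subtracting $V_A$ from $D$ subtracts $[E,A]$ from $K(E)$ and preserves \eqref{cocycle}.

Take $E=E_{\al\al}$ and $E'=E_{\be\be}$. For $\ga\ne\al$, the entry $(\al,\ga)$ of
\eqref{cocycle} reads
\[
(K_\be)_{\al\ga}=(\delta_{\be\al}-\delta_{\be\ga})(K_\al)_{\al\ga}.
\]
Let $A$ have zero diagonal and entries $A_{\al\ga}=(K_\al)_{\al\ga}$ for $\ga\ne\al$. It has
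finite order, and every $K_\be-[E_{\be\be},A]$ is diagonal. After subtracting $V_A$, we may
thus assume that all $K_\be$ are diagonal.

Take $E=E_{\ga\ga}$ and $E'=E_{\al\be}$ with $\al\ne\be$. Then
\[
(\delta_{\ga\al}-\delta_{\ga\be})K(E_{\al\be})\equiv
[E_{\ga\ga},K(E_{\al\be})]-[E_{\al\be},K_\ga].
\]
The entry $(\al,\be)$ gives $(K_\ga)_{\al\al}=(K_\ga)_{\be\be}$, so $K_\ga\equiv0$. The
remaining entries, for all $\ga$, then give $K(E_{\al\be})\equiv\kappa_{\al\be}E_{\al\be}$
with $\kappa_{\al\be}\in\cT$. Put $\kappa_{\al\al}=0$.

Finally, \eqref{cocycle} for $E_{\al\be}$ and $E_{\be\ga}$ gives
$\kappa_{\al\ga}=\kappa_{\al\be}+\kappa_{\be\ga}$. Hence $K(E)\equiv[E,A']$, where $A'$ is
diagonal with $A'_{\al\al}=\kappa_{0\al}$. Subtracting $V_{A'}$ makes $K\equiv0$.
\end{proof}

For $(i,j)\in J_0$ we supplement the $\phi_a(i)$ and $\psi_b(j)$ by
\[
\phi_0(i)=\delta_{i0}\frac{\tau(1)}{\tau(0)},\qquad
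\psi_0(j)=\delta_{j,-1}\frac{\tau(-1)}{\tau(0)} .
\]

\begin{lemma}\label{invariant}
Suppose that $D_X:\cA_0\to\cF$ commutes with $V_E$ for all $E\in\gl$. Then
\[
X_{ij}=\sum_{a,b\ge0}c_{ab}\,\phi_a(i)\psi_b(j),\qquad (i,j)\in J_0,
\]
with $c_{ab}\in\cT$.
\end{lemma}

\begin{proof}
By \eqref{lin}, the hypothesis says that
\begin{equation}\label{inv}
V_EX_{ij}=[C_E,X]_{ij},\qquad (i,j)\in J_0 .
\end{equation}
Only entries of $X$ in $J_0$ occur on the right, since $C_E$ is upper triangular.

Let $E=E_{\al\be}$ with $\al>\be$. Then $C_E=0$ and
$V_E=-\sum_{i\ge\al}w_{i\al}\,\pa/\pa w_{i\be}$. Descending induction on $\al$ shows that the
$X_{ij}$ do not depend on any $w_{\al\be}$.

On functions independent of $W$ we have $V_E=\sum_{k\le l}(C_E)_{kl}\,\rho_{kl}$, where
\begin{align*}
\rho_{kl}={}&\sum_{a\ge1}\phi_a(l)\frac{\pa}{\pa\phi_a(k)}
-\sum_{b\ge1}\psi_b(k)\frac{\pa}{\pa\psi_b(l)}\\
&+\mathbf 1_{k<0\le l}\sum_{a,b\ge1}\psi_b(k)\phi_a(l)\frac{\pa}{\pa S_{ab}(0)}
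+\delta_{kl}\sum_{n>k}\frac{\pa}{\pa\theta_n}.
\end{align*}
For $E=E_{kl}$ with $k\le l$, the matrix $C_E$ equals $E_{kl}$ plus a combination of the
other $E_{k'l'}$ with $k\le k'\le l'\le l$. By induction on $l-k$, \eqref{inv} gives
\begin{equation}\label{rho}
\rho_{kl}X_{ij}=\delta_{ik}X_{lj}-\delta_{lj}X_{ik},\qquad k\le l .
\end{equation}

Fix $(i,j)$, and recall that $X_{ij}$ depends on finitely many coordinates. Taking
$k\ll0\ll l$ in \eqref{rho} shows that $X_{ij}$ does not depend on the $S_{ab}(0)$. Taking
$k\ne i$ and $l\gg0$ shows that it does not depend on the $\phi_a(k)$. Taking $l\ne j$ and
$k\ll0$ shows that it does not depend on the $\psi_b(l)$. The cases $k=i<l$ and $k<l=j$ now
read
\begin{equation}\label{spread}
X_{lj}=\sum_{a\ge1}\phi_a(l)\frac{\pa X_{ij}}{\pa\phi_a(i)},\qquad
X_{ik}=\sum_{b\ge1}\psi_b(k)\frac{\pa X_{ij}}{\pa\psi_b(j)} .
\end{equation}

The entry $X_{1,-1}$ does not depend on the $\phi_a(0)$, and $X_{0,-2}$ does not depend on
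the $\psi_b(-1)$, where $a,b\ge1$. By \eqref{spread}, $X_{0,-1}$ is affine in each of these
two groups of variables. So it can be written as
$\sum_{a,b\ge0}c_{ab}\phi_a(0)\psi_b(-1)$, with $c_{ab}$ depending only on the times and the
$\theta_n$. Then \eqref{spread} gives the stated formula on all of $J_0$.

For all $a,b\ge0$ we have $\rho_{kk}\phi_a(0)=\delta_{k0}\phi_a(0)$ and
$\rho_{kk}\psi_b(-1)=-\delta_{k,-1}\psi_b(-1)$. Hence \eqref{rho} with $k=l$ and
$(i,j)=(0,-1)$ reduces to $\sum_{n>k}\pa c_{ab}/\pa\theta_n=0$. This holds for all $k$, so
$c_{ab}\in\cT$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm}
Let $N\ge3$. The symmetries $D:\cU\to\cF$ of the first $N$ flows of the discrete KP
hierarchy are exactly the flows $DL=[X,L]$ with $X$ of the form \eqref{main}. The constants
$c_{ab}$ and $\ep(n)$ and the functions $f_j$ are determined by $D$, except that a constant
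may be added to each $f_j$ with $j\le0$.
\end{theorem}

\begin{proof}
These flows are symmetries by Proposition \ref{known}. Conversely, by Proposition
\ref{lift} a symmetry on $\cU$ extends to a symmetry $D_X$ on $\cA$. The base point of $\cF$
is arbitrary, and the $S_{ab}(n)$ may replace the $S_{ab}(0)$ as coordinates. So Lemmas
\ref{inner} and \ref{invariant} apply to every $\cA_n$. For $(i,j)\in J_n$ they give
\begin{align*}
X_{ij}={}&-(WA^{(n)}W^{-1})_{ij}+\sum_{a,b\ge1}c^{(n)}_{ab}\phi_a(i)\psi_b(j)\\
&+\delta_{j,n-1}\frac{\tau(n-1)}{\tau(n)}\sum_{a\ge1}c^{(n)}_{a0}\phi_a(i)
+\delta_{in}\frac{\tau(n+1)}{\tau(n)}\sum_{b\ge1}c^{(n)}_{0b}\psi_b(j)\\
&+\delta_{in}\delta_{j,n-1}\,c^{(n)}_{00}\,\frac{\tau(n+1)\tau(n-1)}{\tau(n)^2},
\end{align*}
with $A^{(n)}\in\fg$ and $c^{(n)}_{ab}\in\cT$.

Compare these formulas for different $n$ at $i\gg0$, $j\ll0$. By Lemma \ref{indep}, we may
take $A^{(n)}=A$ independent of $n$, and $c^{(n)}_{ab}=c_{ab}$ is independent of $n$ for
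$a,b\ge1$. The entry $(n+2,n-1)$ of $J_n\cap J_{n+1}$ then gives $c^{(n)}_{a0}=0$ for
$a\ge1$. The entry $(n,n-3)$ of $J_n\cap J_{n-1}$ gives $c^{(n)}_{0b}=0$ for $b\ge1$. Thus
$D_X=D(A,c,\ep)$ with $\ep(n)=c^{(n)}_{00}$.

By Proposition \ref{known}, $D(\delta_kA,\pa_kc,\pa_k\ep)=0$ for $k\le N$. Lemma \ref{indep}
shows that $\pa_kc=0$ and that $\delta_kA$ is a scalar $\kappa_k$. It follows that
$\pa_k\ep=0$. The $\delta_k$ commute, so $\kappa_k=\pa_k\kappa$ for some $\kappa\in\cT$. The
operator $A-\kappa$ is admissible and defines the same $X$. Proposition \ref{adm} now gives
\eqref{main}.

If \eqref{main} acts trivially on $L$, then the last assertion of Proposition \ref{lift} and
Lemma \ref{indep} show that $c=0$, that $A$ is a power series in $\De^{-1}$ with
coefficients in $\C$, and hence that $\ep=0$.
\end{proof}

The same lemmas settle the continuous case. Let
$\cM=\cW\big(\sum_{k\le N}kt_k\pa^{k-1}\big)\cW^{-1}$. Functions of
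$\frac1N\cL^{1-N}\cM$ are again defined by Taylor expansion at $t_N$.

\begin{theorem}\label{thmKP}
Let $N\ge3$. The symmetries $D:\cU_0\to\cF_0$ of the first $N$ flows of the KP hierarchy are
exactly the flows $D\cL=[\mathcal X,\cL]$ with
\[
\mathcal X=-\Big(\sum_{j\le m}f_j\big(\tfrac1N\cL^{1-N}\cM\big)\cL^j\Big)_-
+\sum_{a,b\ge1}c_{ab}\,\phi_a(0)\,\pa^{-1}\psi_b(-1),\qquad c_{ab}\in\C .
\]
The parameters are unique in the sense of Theorem \ref{thm}.
\end{theorem}

\begin{proof}
Extend $D$ to a symmetry on $\cA_0$ and apply Lemmas \ref{inner} and \ref{invariant}. Then
\[
Dg=V_Ag-\sum_{a,b\ge0}c_{ab}\phi_a(0)\psi_b(-1).
\]
Since $\pa_1g\in\cU_0$, the function $\pa_1Dg$ lies in $\cF_0$ and does not depend on
$\theta_{\pm1}$. The derivatives $\pa/\pa\theta_{\pm1}$ commute with $\pa_1$, so
$\pa(Dg)/\pa\theta_{\pm1}\in\cT$ by Lemma \ref{kernel}. This forces $c_{0b}=c_{a0}=0$ for all
$a,b\ge0$. So $D$ is the restriction of $D(A,c,0)$. The last two paragraphs of the previous
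proof show that $c$ is constant, that $A$ can be taken admissible, and that uniqueness
holds.

It remains to compute the action of $D(A,c,0)$ on $\cW$. For $R=\sum r_j(n)\De^j$ put
$R^\circ=\sum r_j(0)\pa^j$. Let $\chi(n)=(1+z)^ne^\xi$ with $\xi=\sum t_kz^k$. Then
$(R\chi)(0)=R^\circ e^\xi$ and $W^\circ=\cW$. If $\delta_1A=0$, then
$\De(A\chi)=\pa(A\chi)$, and so $(RA)^\circ=R^\circ A^\circ$ for every $R$. This gives
\[
(WA)^\circ=\cW A^\circ,\qquad
\cW A^\circ\cW^{-1}=\sum_jf_j\big(\tfrac1N\cL^{1-N}\cM\big)\cL^j
\]
for $A=\sum f_j(T)\De^j$.

The function $W\chi$ is an eigenfunction. By \eqref{first}, its values at $n\ge0$ are
obtained from $(W\chi)(0)$ by differential operators in $x$. Hence
$V_A\cW=Q\cW-\cW A^\circ$ for a differential operator $Q$. Since $V_A\cW$ has negative order,
$V_A\cW=-(\cW A^\circ\cW^{-1})_-\cW$. Finally, \eqref{first} gives
$\pa\sum_{j<0}\psi_b(j)(W\chi)(j)=\psi_b(-1)(W\chi)(0)$, and therefore
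$(\phi_a\De^{-1}\psi_bW)^\circ=\phi_a(0)\pa^{-1}\psi_b(-1)\cW$. Thus
$D(A,c,0)\cW=\mathcal X\cW$. Conversely, these flows are symmetries by Proposition
\ref{known}, and they take values in $\cF_0$.
\end{proof}

For the whole hierarchy, $M$ and $\cM$ contain all the times. We therefore consider formal
power series in $t_1,t_2,\dots$ whose coefficients are time-independent derivations of
$\cU$ into $\cF$, or of $\cU_0$ into $\cF_0$. Such a series is a symmetry if it commutes
with every $\pa_k$, $k\ge1$.

\begin{corollary}\label{whole}
The symmetries of the whole discrete KP hierarchy that have bounded total degree in the
times are given by \eqref{main} with the first term replaced by a finite sum
\[
-\sum_{i\ge0}\big(M^ir_i(L)\big)_-,\qquad r_i\in\C((z^{-1})).
\]
The same holds for the KP hierarchy, with $\cM$ and $\cL$ in Theorem \ref{thmKP}.
\end{corollary}

\begin{proof}
These flows are symmetries by Proposition \ref{known}, applied for every $N$. Conversely,
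let $D$ have degree at most $\ell$. Set $t_k=0$ for $k>3$, and apply Theorem \ref{thm} or
\ref{thmKP} with $N=3$ at $t=0$. The ghost and Toda terms commute with all flows, so we may
subtract them. What remains is $V_A$ with $A$ admissible.

The admissible operator $(\pa/\pa t_1)^{\ell+1}A$ acts trivially on the Lax operator, so it
has constant coefficients. Hence
$(\operatorname{ad}\De)^{\ell+2}A=(\pa/\pa t_1)^{\ell+2}A=0$. So all coefficients of $A$ are
polynomials in $n$ of degree at most $\ell+1$, and
$A|_{t=0}=\sum_{i\le\ell+1}(n\La^{-1})^ir_i(\De)$. Thus $D$ and the flow of
$\sum M^ir_i(L)$ agree at $t=0$. The equations $[\pa_k,D]=0$ determine all Taylor
coefficients of $D$ from its value at $t=0$, so the two symmetries coincide.
\end{proof}

\section{Flows on the tau function and a converse of the ASvM formula}

Let $D=D(A,c,\ep)$ be a symmetry on $\cA$, with $A$ admissible and $c,\ep$ constant. By the
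proof of Theorem \ref{thm}, every symmetry on $\cA$ has this form. We say that $D$
\emph{acts on the tau function} if there are elements $D\theta_n\in\cF$ with
$\pa_k(D\theta_n)=D(\pa_k\theta_n)$ for all $n$ and all $k\le N$.

\begin{proposition}\label{ASvM}
The symmetry $D$ acts on the tau function if and only if $\ep=0$. In that case
\begin{equation}\label{Dtau}
D\tau(n)=\Big(\tr(\Ga_nA)+\kappa_n-\sum_{a,b\ge1}c_{ab}S_{ab}(n)\Big)\tau(n),
\end{equation}
where $\kappa_n\in\cT$ is unique up to a constant.
\end{proposition}

\begin{proof}
It suffices to treat $n=0$. Put $\sigma=\tr(\Ga_0A)-\sum c_{ab}S_{ab}(0)$ and
$\omega_k=D(\pa_k\theta_0)-\pa_k\sigma$. Then $\pa_l\omega_k=\pa_k\omega_l$. Lemma
\ref{comm}(2) and \eqref{first} give
\[
\omega_1=A_{0,-1}-\ep(0)\,e^{\theta_1+\theta_{-1}-2\theta_0}.
\]
If $D\theta_0$ exists, then $\pa_1(D\theta_0-\sigma)=\omega_1$. By Lemma \ref{kernel},
$D\theta_0-\sigma\in\cT$, and so $\ep(0)=0$.

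Conversely, let $\ep(0)=0$. Then $\pa_1\omega_k=\pa_k\omega_1\in\cT$, so $\omega_k\in\cT$ by
Lemma \ref{kernel}. Hence $\omega_k=\pa_k\kappa_0$ for some $\kappa_0\in\cT$, which is unique
up to a constant. We take $D\theta_0=\sigma+\kappa_0$.
\end{proof}

The last term of \eqref{Dtau} is the action of the ghost flow found in \cite{LCTLH}. The
first term is linear in $\tau$. Indeed, Sato's expression for the affine coordinates
\cite{Sato} reads, in our basis,
\[
\frac{\tau(0;t+[\lambda^{-1}]-[z^{-1}])}{\tau(0;t)}
=1+(z-\lambda)\sum_{\mu,\nu\ge0}\frac{g_{\mu\nu}}{(1+\lambda)^{\mu+1}(1+z)^{\nu+1}},
\]
and the same holds at every site. So each entry of $\tau(n)\Ga_n$ is obtained from $\tau(n)$
by a linear differential operator in $t_1,t_2,\dots$ with constant coefficients, and
$\tr(\Ga_nA)$ is a finite sum.

Suppose now that $DL$ depends only on the times and the dressing coefficients. The diagonal
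of $DL$ is $X_{n,n-1}-X_{n+1,n}$, so $c=0$ and $\ep=0$ in \eqref{main}. In the KP case
$D(\pa_1g)$ shows in the same way that $c=0$. This gives the following converse of the ASvM
formula.

\begin{corollary}\label{linear}
Let $N\ge3$. Every symmetry of the first $N$ flows of the discrete KP or the KP hierarchy
that depends only on the times and the dressing coefficients is an additional symmetry
$V_A$, with $A$ admissible. It acts on the tau function by a linear differential operator
whose coefficients do not depend on the solution.
\end{corollary}

\section{Conclusions and Discussions}

Proposition \ref{spectral} represents every oscillating symmetry as a superposition of
ghost flows of the Baker--Akhiezer functions, and Proposition \ref{lift} lifts every
symmetry from the Lax operator to the dressing operator. From these facts we obtained the
full list of symmetries of the discrete KP hierarchy in Theorem \ref{thm}, and of the KP
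hierarchy in Theorem \ref{thmKP}. In particular, eigenfunctions enter a symmetry only
through the bilinear ghost terms, and the $S$ functions never occur in the flow of $L$. The
two hierarchies differ exactly by the Toda term. By Proposition \ref{ASvM}, this term is
also the only obstruction to an action on $\tau$ within $\cF$.

The classification concerns symmetries each of whose components depends on finitely many of
the variables \eqref{coord}. Further nonlocal variables, such as those needed for the higher
negative Toda flows, are not covered. The proof uses three flows, and we do not know whether
two suffice. It also uses the full action of $\gl$, so the constrained hierarchies and the
reductions of types B and C require a separate study.

\end{document}
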